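\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{defn}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{conv}[theorem]{Convention}
\newcommand{\proof}{\noindent{\bf Proof:}\ }
\newcommand{\qed}{\hfill $\Box$\medskip}
\newcommand{\sm}{\setminus}
\newcommand{\Lw}{{\cal L}_{\omega_1\omega}}

\title{Categoricity over $P$ and categoricity in $\Lw$ can stop at
$\aleph_k$: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

Morley \cite{Morley} proved that for a countable first order theory,
categoricity in one uncountable cardinal implies categoricity in all of
them. For $\Lw$, Shelah \cite{Sh} obtained a transfer theorem from a
stronger hypothesis: if $2^{\aleph_n}<2^{\aleph_{n+1}}$ for all $n<\omega$,
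then a sentence categorical in every $\aleph_n$ is categorical in every
infinite cardinal. It is natural to ask whether finitely many of the
$\aleph_n$ would be enough.

There is a parallel question in first order logic. Let $T$ be a complete
theory in a relational language with a unary predicate $P$, and write $P(M)$
for the substructure of $M$ which $P$ defines. The following notion goes
back to Gaifman and Hodges; we use it as in \cite{HS}.

\begin{defn}
$T$ is relatively $\lambda$-categorical if any two models of $T$ with the
same $P$-part, of cardinality $\lambda$, are isomorphic by a map fixing that
part pointwise.
\end{defn}

Hart and Shelah \cite{HS} showed that in neither setting do finitely many
$\aleph_n$ suffice. For each $k>0$ there are a sentence which is
categorical, and a theory which is relatively categorical, in
$\aleph_0,\ldots,\aleph_{k-1}$ but not in $\beth_k$. They also found a
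cardinal $\lambda$ in which the sentence has $2^\lambda$ models. Their
argument amalgamates systems of partial solutions indexed by
${\cal P}^-(m)$ in one direction, and builds a hierarchy of invariants in
the other. Baldwin and Kolesnikov \cite{BK} simplified the sentence and
found the exact cardinal at which categoricity stops. They keep the
amalgamation of solutions, and obtain non-categoricity from a failure of
Galois stability. Their example is studied further in \cite{BV}, and a
version for stronger logics is given in \cite{SV}.

In this paper we give a short proof of the Hart--Shelah theorem, in a sharp
form. For every $k>0$ we define, in a finite relational language, a complete
first order theory $T_k$ and a complete $\Lw$ sentence $\varphi_k$ implying
$T_k$, such that for every infinite cardinal $\lambda$:
\begin{enumerate}
\item if $\lambda<\aleph_k$, then $\varphi_k$ is $\lambda$-categorical and
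$T_k$ is relatively $\lambda$-categorical;
\item if $\lambda\geq\aleph_k$, then $\varphi_k$ has $2^\lambda$ pairwise
non-isomorphic models of cardinality $\lambda$, all with the same $P$-part,
and $T_k$ is not relatively $\lambda$-categorical.
\end{enumerate}
The point is to arrange the example so that these two statements become the
two halves of Kuratowski's characterization of the alephs \cite{Kur}, which
extends work of Sierpi\'nski \cite{Sier}. Each half takes a few lines, and we
prove both (Lemmas \ref{small} and \ref{large}). The only result we quote in
the proof is the downward L\"owenheim--Skolem theorem for $\Lw$.

Copies of a group with no distinguished zero, a parity predicate linking
them, the notion of a solution and the idea of Lemma \ref{iso} all come from
\cite{HS}, and our example is a reduced form of those in \cite{HS} and
\cite{BK}. Combinatorics of Kuratowski's kind is used in \cite{LS} and
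\cite{BKL} to bound the size of models. The recent preprint \cite{OAI}, on a
different problem, uses the fact that finite changes in each row and column
can absorb any countable matrix of bits; this is essentially the case $k=1$
of Theorem \ref{cat}.

We write $[X]^n$ for the set of $n$-element subsets of $X$,
$[X]^{<\omega}$ for the set of its finite subsets, $\triangle$ for symmetric
difference, and $v\sm a$ for $v\sm\{a\}$. We work in ZFC.

\section{The Example}

Here is the idea. The $P$-part of a model consists of an infinite set $I$
and the group $G$ of its finite subsets. Over each $u\in[I]^k$ lies a copy
of $G$ whose zero is not named. For each $v\in[I]^{k+1}$, a predicate $Q$
imposes one parity condition on the copies over the $k+1$ faces $v\sm a$ of
$v$. We try to choose zeroes which meet all these conditions. A failure at
$v$ can be repaired at any one face $v\sm a$, by adding $\{a\}$ to the zero
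chosen there, and this disturbs no other condition. But each face can carry
only finitely many repairs. So we need to assign every $v$ to one of its
faces, with finitely many assigned to each, and this is possible exactly
when $|I|<\aleph_k$.

In order to count models, we repeat this picture independently for every
pair $t\in I^2$. These pairs are called {\em levels}.

\begin{conv}
Fix $k\geq1$. The language has unary predicates $P$ and $I$, a binary
predicate $\in$, a ternary predicate $+$, a $4$-ary predicate $F$ and a
$(k+1)$-ary predicate $Q$.
\end{conv}

\begin{defn}\label{std}\rm
Let $I$ be an infinite set, $R\subseteq I^2$ and $G=[I]^{<\omega}$. The
{\em standard model} $M_{I,R}$ has as universe the disjoint union of $I$,
$G$ and $I^2\times[I]^k\times G$, with the following relations.
\begin{enumerate}
\item $I$ names $I$, $P$ names $I\cup G$, and $\in$ is membership between
$I$ and $G$.
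\item $F(a,b,u,x)$ holds iff $x=((a,b),u,g)$ for some $g\in G$.
\item $+(x,g,y)$ holds iff $g\in G$ and $x,y$ have the form $(t,u,h)$ and
$(t,u,h\triangle g)$.
\item $Q(x_0,\ldots,x_k)$ holds iff $\{x_0,\ldots,x_k\}$ has the form
$\{(t,v\sm a,g_a):a\in v\}$ with $v\in[I]^{k+1}$, and
\[ |\{a\in v: a\in g_a\}| \mbox{ is }
\begin{cases}\mbox{even}&\mbox{if }t\notin R,\\
\mbox{odd}&\mbox{if }t\in R.\end{cases} \]
\end{enumerate}
\end{defn}

Whatever $R$ is, $M_{I,R}$ satisfies the following first order axioms.
\begin{enumerate}
\item $I$ is an infinite subset of $P$. With $G=P\sm I$, the relation $\in$
is contained in $I\times G$, and distinct elements of $G$ have distinct sets
of members. Viewed as a family of subsets of $I$, $G$ contains the
singletons and is closed under $\triangle$. (So $G$ is a group containing
$[I]^{<\omega}$.)
\item $F(a,b,u,x)$ implies $a,b\in I$, $u\in[I]^k$ and $x\notin P$. The
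{\em fibres} $F_{t,u}=\{x:F(a,b,u,x)\}$, for $t=(a,b)\in I^2$ and
$u\in[I]^k$, are non-empty and partition the complement of $P$.
\item $+$ is the graph of an action $(x,g)\mapsto x+g$ of $G$ on the
complement of $P$. For $x\in F_{t,u}$, the map $g\mapsto x+g$ is a bijection
from $G$ onto $F_{t,u}$.
\item Call $\{x_a:a\in v\}$ a {\em cell} if $v\in[I]^{k+1}$ and, for some
level $t$, $x_a\in F_{t,v\sm a}$ for all $a\in v$. Then $Q$ is symmetric and
holds only of enumerations of cells. Replacing one element $x_a$ of a cell
by $x_a+g$ changes the truth value of $Q$ iff $a\in g$.
\end{enumerate}
Applying axiom 4 to one element at a time, we get
\begin{equation}\label{par}
\begin{gathered}
\mbox{$Q$ has the same truth value on the cells $\{x_a:a\in v\}$ and
$\{x_a+g_a:a\in v\}$}\\
\mbox{iff $|\{a\in v:a\in g_a\}|$ is even.}
\end{gathered}
\end{equation}

\begin{conv}
$T^-$ is the theory given by axioms 1--4. $\varphi=\varphi_k$ is the
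conjunction of $T^-$ with the $\Lw$ sentence saying that each element of $G$
has finitely many members. $T=T_k$ is the set of first order consequences of
$\varphi$.
\end{conv}

{\bf Remarks:}
\begin{enumerate}
\item In a model of $T^-$, none of $F$, $+$, $Q$ holds of a tuple from $P$.
So the $P$-part is just $(I,G,\in)$. In particular $P(M_{I,R})$ does not
depend on $R$.
\item If $M\models\varphi$ then $G=[I]^{<\omega}$. Hence $|M|=|P(M)|=|I|$,
and this cardinal determines $P(M)$ up to isomorphism.
\item Every standard model satisfies $\varphi$, so $\varphi$ has models in
all infinite cardinals.
\end{enumerate}

\section{Categoricity below $\aleph_k$}

We show that in a small model the zeroes can always be chosen correctly, and
that such a choice determines the model over $P$.

\begin{defn}
Let $M\models T^-$ and let $t$ be a level. A solution at $t$ is a function
$f$ on $[I]^k$ with $f(u)\in F_{t,u}$, such that $Q$ holds of the cell
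$\{f(v\sm a):a\in v\}$ for every $v\in[I]^{k+1}$.
\end{defn}

\begin{lemma}\label{iso}
Let $M,N\models T^-$ have the same $P$-part. If both have a solution at
every level, then they are isomorphic over $P$.
\end{lemma}

\proof For each level $t$, choose solutions $f_t$ in $M$ and $f'_t$ in $N$.
Let $j$ be the identity on $P$, and put
\[ j(f_t(u)+g)=f'_t(u)+g. \]
By axioms 2 and 3, $j$ is a bijection from $M$ onto $N$ which respects every
predicate except possibly $Q$, and it matches cells with cells. A cell of
$M$ has the form $\{f_t(v\sm a)+g_a:a\in v\}$. By (\ref{par}), it satisfies
$Q$ iff $|\{a\in v:a\in g_a\}|$ is even. The same criterion applies to its
image in $N$. \qed

\begin{lemma}[Kuratowski]\label{small}
Let $n<\omega$ and $|X|<\aleph_n$. One can choose $d(v)\in v$ for each
$v\in[X]^{n+1}$ so that, for every $u\in[X]^n$, the set
\[ D(u)=\{a\in X\sm u: d(u\cup\{a\})=a\} \]
is finite.
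\end{lemma}

\proof We use induction on $n$. If $n=0$ then $X$ is finite and there is
nothing to prove. If $n>0$, well-order $X$ in type $|X|$. Each initial
segment $X_m=\{x\in X:x<m\}$ has cardinality less than $\aleph_{n-1}$, so
the induction hypothesis gives $d_m$ and $D_m$ for $X_m$. For
$v\in[X]^{n+1}$ with largest element $m$, put $d(v)=d_m(v\sm m)$.

Suppose $a\in D(u)$. Since $d$ never selects the largest element, the
largest element of $u\cup\{a\}$ is $m=\max u$, and so
$a=d_m((u\sm m)\cup\{a\})$. Thus $D(u)\subseteq D_m(u\sm m)$, which is
finite. \qed

\begin{theorem}\label{cat}
A model of $T^-$ with $|I|<\aleph_k$ has a solution at every level.
\end{theorem}

\proof Take $d$ and $D$ from Lemma \ref{small}, with $X=I$ and $n=k$. Fix a
level $t$ and pick any $x_u\in F_{t,u}$ for each $u\in[I]^k$. Call
$v\in[I]^{k+1}$ {\em bad} if $Q$ fails on $\{x_{v\sm a}:a\in v\}$. The set
\[ g_u=\{a\in D(u): u\cup\{a\}\mbox{ is bad}\} \]
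is finite, so it belongs to $G$. For $a\in v$, we have $a\in g_{v\sm a}$ iff
$v$ is bad and $a=d(v)$. So there is exactly one such $a$ when $v$ is bad,
and none otherwise. By (\ref{par}), $f(u)=x_u+g_u$ is a solution at $t$.
\qed

\begin{cor}
\begin{enumerate}
\item For infinite $\lambda<\aleph_k$, $T$ is relatively
$\lambda$-categorical and $\varphi$ is $\lambda$-categorical.
\item $\varphi$ and $T$ are complete.
\end{enumerate}
\end{cor}

\proof 1. If $M,N\models T$ share a $P$-part of cardinality $\lambda$, then
$|I|<\aleph_k$, and Theorem \ref{cat} and Lemma \ref{iso} give an
isomorphism over $P$. Two models of $\varphi$ of cardinality $\lambda$ have
isomorphic $P$-parts of that cardinality. After identifying these, the same
argument applies.

2. Let $\theta$ be an $\Lw$ sentence. If $\varphi\wedge\theta$ and
$\varphi\wedge\neg\theta$ both had models, then by the
L\"owenheim--Skolem theorem both would have countably infinite models. This
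contradicts part 1 for $\lambda=\aleph_0$. \qed

\section{The Failure of Categoricity from $\aleph_k$ on}

We now show that once $|I|\geq\aleph_k$, the relation $R$ can be read off
from $M_{I,R}$.

\begin{lemma}[Kuratowski]\label{large}
Let $n<\omega$ and $|X|\geq\aleph_n$, and let a finite set $g_u$ be given
for each $u\in[X]^n$. Then there is $v\in[X]^{n+1}$ such that
$a\notin g_{v\sm a}$ for all $a\in v$.
\end{lemma}

\proof Take disjoint sets $X_0,\ldots,X_n\subseteq X$ with
$|X_i|=\aleph_i$. Choose $a_n,a_{n-1},\ldots,a_0$ in that order, taking
$a_i\in X_i$ outside every $g_u$ for which
\[ u=\{b_0,\ldots,b_{i-1},a_{i+1},\ldots,a_n\}
\quad\mbox{with } b_j\in X_j \mbox{ for } j<i. \]
This is possible, since there is one such $u$ if $i=0$, and there are
$\aleph_{i-1}$ of them otherwise. Let $v=\{a_0,\ldots,a_n\}$. For each $i$,
the set $v\sm a_i$ is among those considered when $a_i$ was chosen. \qed

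\begin{lemma}\label{read}
If $|I|\geq\aleph_k$, then $M_{I,R}$ has a solution at $t$ iff $t\notin R$.
\end{lemma}

\proof If $t\notin R$, then $u\mapsto(t,u,\emptyset)$ is a solution. Let
$t\in R$ and consider any function $u\mapsto(t,u,g_u)$. Lemma \ref{large}
gives $v\in[I]^{k+1}$ for which $\{a\in v:a\in g_{v\sm a}\}$ is empty. Since
$0$ is not odd, $Q$ fails on the corresponding cell. \qed

\begin{theorem}\label{main}
For every $\lambda\geq\aleph_k$, $\varphi$ has $2^\lambda$ pairwise
non-isomorphic models of cardinality $\lambda$, all with the same $P$-part.
\end{theorem}

\proof For $A\subseteq\lambda$, let
\[ R_A=\{(\alpha,\beta):\alpha<\beta<\lambda\}\cup
\{(\alpha,\alpha):\alpha\in A\}. \]
The models $M_{\lambda,R_A}$ have cardinality $\lambda$ and a common
$P$-part. An isomorphism from $M_{\lambda,R_A}$ onto $M_{\lambda,R_B}$
induces a permutation $\sigma$ of $I=\lambda$, and the first model has a
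solution at $(\alpha,\beta)$ iff the second has one at
$(\sigma\alpha,\sigma\beta)$. By Lemma \ref{read}, $\sigma$ carries $R_A$
onto $R_B$. So $\sigma$ preserves the order of $\lambda$, and is therefore
the identity. Hence $A=B$. \qed

\begin{cor}
If $\lambda\geq\aleph_k$, then $\varphi$ is not $\lambda$-categorical and
$T$ is not relatively $\lambda$-categorical. This applies in particular to
$\lambda=2^{\aleph_{k-1}}$ and to $\lambda=\beth_k$.
\end{cor}

\proof The models in Theorem \ref{main} satisfy $T$, and their common
$P$-part has cardinality $\lambda$. \qed

This completes the proof of the result stated in the introduction.

\bigskip

{\bf The original sentence.} We close with a supplement, not needed above:
Lemma \ref{large} also counts the models of the sentence $\psi$ which
\cite[Section 1]{HS} builds from $k$-element sets, $k\geq2$.

In the standard model of $\psi$ on $I$ there is, for each $l<\omega$ and
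$u\in[I]^k$, a fibre of triples $(l,u,y)$, where $y:[I]^k\to\mathbb Z_2$ has
finite support. For each $w\in[I]^k$ there is also a fibre of pairs $(w,z)$,
where $z:\omega\to\mathbb Z_2$ has finite support. For $a\in I\sm w$ and
$b\in w$, write $w^a_b=(w\sm b)\cup\{a\}$. The predicate $Q_l$ holds of the
triples $(l,w^a_b,y_b)$, $b\in w$, followed by $(w,z)$, iff
\[ \sum_{b\in w}y_b(w)+z(l)=0. \]
Replace the right hand side by an arbitrary $c(l,w,a)\in\mathbb Z_2$. The
resulting structure $N_c$ still satisfies $\psi$, since only three axioms
mention $Q_l$. Two of them describe its domain, its symmetry and its
behaviour under translation, none of which depends on $c$. The third asks
for one $y$ solving finitely many of the equations, and each of these
involves $y$ at a different $w$.

\begin{prop}\label{orig}
$\psi$ has $2^\lambda$ pairwise non-isomorphic models in every cardinal
$\lambda\geq\aleph_{k-1}$.
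\end{prop}

\proof Let $|I|=\lambda$ and let $E_l$, $l<\omega$, be equivalence relations
on $I$. Choose sets $X_{l,a}\subseteq I$ of size $\lambda$ so that $X_{l,a}$
and $X_{l,a'}$ are equal if $aE_la'$ and disjoint otherwise. Put
$c(l,w,a)=1$ iff $w\subseteq X_{l,a}$. We claim that $aE_la'$ iff the
following holds in $N_c$:
\begin{quote}
one can pick $x_u$ in the fibre over $(l,u)$, for each $u\in[I]^k$, so that
for every $w\in[I\sm\{a,a'\}]^k$ and every $p$ in the fibre over $w$, the
tuples $((x_{w^a_b})_{b\in w},p)$ and $((x_{w^{a'}_b})_{b\in w},p)$ agree on
$Q_l$.
\end{quote}
If $aE_la'$, take $x_u=(l,u,0)$. Otherwise, let any $x_u=(l,u,y_u)$ be
given, and put $X=X_{l,a}\sm\{a,a'\}$. For $s\in[X]^{k-1}$, let $g_s$ be the
union of the finitely many sets in the supports of $y_{s\cup\{a\}}$ and
$y_{s\cup\{a'\}}$. Lemma \ref{large} gives $w\in[X]^k$ with
$b\notin g_{w\sm b}$ for all $b\in w$. Then every $y_{w^a_b}$ and
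$y_{w^{a'}_b}$ vanishes at $w$, while $c(l,w,a)=1$ and $c(l,w,a')=0$. So the
two tuples disagree on $Q_l$, which proves the claim.

Thus $N_c$ determines $(I,E_l)_{l<\omega}$ up to isomorphism, and it remains
to find $2^\lambda$ such structures. Let
$I=\{(\alpha,\beta):\alpha\leq\beta<\lambda\}$, and let the classes of $E_0$
and $E_1$ be the rows and the columns. Row $\alpha$ meets column $\beta$ iff
$\alpha\leq\beta$, so the order of the rows is definable. Given
$A\subseteq\lambda$, obtain $E_2$ from $E_0$ by splitting the rows indexed
by $A$ into singletons, and let the other $E_l$ be equality. The isomorphism
type then determines $A$. \qed

{\bf Remark:} Proposition \ref{orig} contains the many-models theorem of
\cite[Section 3]{HS}, which concerns the least $\lambda$ with
$\lambda^{\aleph_{k-1}}<2^\lambda$. It also shows that $\psi$ is not
$\aleph_{k-1}$-categorical, so the bound stated in \cite[Section 2]{HS} is
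one too high. This agrees with the spectrum found in \cite{BK}, and affects
only the indexing of the examples in \cite{HS}.

\end{document}
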